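\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Minimax-AVT: Sharp Minimax Stopping Times for Anytime-Valid Nonparametric Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anytime-valid nonparametric tests are judged by how early they reject. We determine the earliest rejection time that such a test can guarantee, including the leading constant, for goodness-of-fit, two-sample and independence testing against Sobolev alternatives at $L^2$ distance $\rho$ from the null hypothesis. As $\rho\to0$, the minimax expected stopping time is given by one formula, uniformly over all levels $\alpha$. The formula passes from a nonparametric regime, in which the stopping time is proportional to $\{\log(1/\alpha)+2\log\log(1/\rho)\}^{1/2}$, to the classical regime, in which it is linear in $\log(1/\alpha)$. One iterated logarithm pays for the unknown effect size and the other for the unknown smoothness. We construct Minimax-AVT, a test based on self-normalized degenerate $U$-statistics that is valid in finite samples and attains the formula without knowledge of the alternative class. The matching lower bound also covers tests that are told the null distribution, so asymptotic calibration offers no first-order minimax advantage. As a consequence, we obtain the exact minimax delay in nonparametric change detection.
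\end{abstract}

\section{Introduction}

An anytime-valid test may be inspected after every observation without inflating its type I error probability. Its purpose is to save observations, and its natural measure of efficiency is the expected time to rejection. For nonparametric hypotheses this point of view goes back to Darling and Robbins (1968).

Two families of sequential kernel tests are now available. The first uses limit theory for degenerate $U$-statistics. It includes the spectral boundaries of Cai et al.\ (2026), the row-weighted statistics of Li et al.\ (2026), and the Boot-AVT procedure of Liu et al.\ (2026), which calibrates one or several fixed kernels by a multiplier bootstrap. These tests are valid as the monitoring start tends to infinity. The second family bets on a learned witness function and is valid in finite samples (Shekhar and Ramdas, 2024; Podkopaev et al., 2023). Liu et al.\ report that their procedures usually reject earlier than the betting tests, and that the choice of kernel and boundary matters. This leaves three questions. How early can any valid test reject? Which kernels and boundaries achieve that time? Must finite-sample validity be given up to achieve it?

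Existing optimality theory for power-one tests is expressed through the Kullback--Leibler divergence $\mathrm{KL}$ from the alternative to the null. For a fixed alternative and $\alpha\to0$, the benchmark is $\log(1/\alpha)/\mathrm{KL}$; see Agrawal and Ramdas (2025), Shekhar (2025) and, for two-sample betting, Ramdas (2026). For fixed $\alpha$ and $\mathrm{KL}\to0$, there is a lower bound of order $\mathrm{KL}^{-1}\log\log\mathrm{KL}^{-1}$ (Farrell, 1964; Agrawal and Ramdas, 2025). Neither benchmark charges for learning an infinite-dimensional alternative. Oufkir et al.\ (2021) study that charge for finite alphabets.

At a fixed sample size the cost of learning is well understood. Sharp constants in Gaussian models are given by Ermakov (1990) and Ingster and Suslina (2003), and the iterated-logarithm cost of adaptation was found by Spokoiny (1996). Kernel tests attain the corresponding rates (Albert et al., 2022; Schrab et al., 2023; Li and Yuan, 2024). Applying such tests at doubling sample sizes gives sequential upper bounds up to constant factors. To our knowledge, the minimax stopping time itself has not been determined.

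The paper makes three contributions.
\begin{enumerate}[label=(\roman*)]
\item We find the minimax expected stopping time over Sobolev classes, with its exact constant and uniformly in $\alpha$, for goodness-of-fit, two-sample and independence testing. The formula identifies the costs of unknown effect size and unknown smoothness. It also shows how small $\alpha$ must be before the benchmark $\log(1/\alpha)/\mathrm{KL}$ becomes attainable.
\item We construct one test that attains this time for all smoothness indices, radii, density bounds and levels. It controls the type I error from the first observation under every null distribution.
\item We prove a matching lower bound for every test that has level $\alpha$ under a single null distribution. Together with the upper bound, it yields the minimax delay for change detection.
\end{enumerate}

Several ingredients are borrowed. Plug-in likelihood ratios are due to Robbins and Siegmund (1974), and the exponential inequality we use is due to Delyon (2009). Our frequency weights have the shape found by Pinsker (1980) and Ermakov (1990). Maximizing worst-case logarithmic growth is the criterion of Gr\"unwald et al.\ (2024). Our independence bets extend the swaps of Podkopaev et al.\ (2023) to larger blocks. The lower bound uses Ingster's mixtures, a decomposition of time in the spirit of Farrell (1964), the relation between information and prediction error (Duncan, 1970), and windowed bases as in Coifman and Meyer (1991). The step that makes it sharp at every level is Lemma~\ref{lem:lr}, which bounds the mean and variance of a mixture log-likelihood ratio directly in the density model.

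Section~\ref{sec:prelim} sets out the testing problems. Section~\ref{sec:method} gives the formula, the test and the lower bound. Section~\ref{sec:change} treats change detection, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $X_1,X_2,\ldots$ be i.i.d.\ with distribution $P$. A \emph{level-$\alpha$ test} is a possibly randomized stopping time $\tau\in\{0,1,\ldots,\infty\}$ such that $\pr_P(\tau<\infty)\le\alpha$ for every $P$ in the null hypothesis. It rejects at time $\tau$. In each problem below, a function $g$ on $\R^d$ measures the departure from the null, and $\nu$ counts the points of $\R^d$ in one observation.

\begin{example}[Goodness-of-fit test]\label{ex:gof}
The observations have density $p$, and $H_0:p=p_0$ for a given density $p_0$. Put $g=p-p_0$ and $\nu=1$. The test may depend on $p_0$, and suprema over alternatives also range over $p_0$.
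\end{example}

\begin{example}[Two-sample test]\label{ex:two}
Here $X_i=(Y_i,Z_i)$, where $Y_i,Z_i\in\R^d$ are independent, and $H_0$ states that they have the same law. If their densities are $p$ and $q$, put $g=p-q$. Let $\nu=2$.
\end{example}

\begin{example}[Independence test]\label{ex:ind}
Here $X_i=(Y_i,Z_i)\in\R^{d_1}\times\R^{d_2}=\R^d$, and $H_0$ states that $Y_i$ and $Z_i$ are independent. If the joint density is $p$ and the product of its marginals is $p_\otimes$, put $g=p-p_\otimes$. Let $\nu=1$.
\end{example}

The null hypotheses in Examples~\ref{ex:two} and~\ref{ex:ind} are unrestricted; they include distributions without densities. Write $\widehat g(\omega)=\int e^{-2\pi i\omega\cdot x}g(x)\,dx$. Let $\cP(s,\rho)$ be the set of alternatives for which both densities in the definition of $g$ are at most $M$ and
\[
\int|\omega|^{2s}|\widehat g(\omega)|^2d\omega\le L^2,\qquad \|g\|_2\ge\rho .
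\]
The smoothness $s$ ranges over $[s_1,s_2]$.

\begin{assumption}\label{ass}
The constants $L>0$, $M>1$ and $0<s_1\le s_2<\infty$ are fixed. In Example~\ref{ex:ind} only, $s_1>d/2$ and $\cP(s,\rho)$ is restricted to densities supported in $[0,1]^d$.
\end{assumption}

We put $\kappa=2$ if $s_1<s_2$, and $\kappa=1$ if $s_1=s_2$, that is, if the smoothness is known.

\section{Methodology}\label{sec:method}

\subsection{The minimax stopping time}

For $y\ge0$ and $0\le w<1$, let
\[
\psi(y)=\tfrac12\{y-\log(1+y)\},\qquad \psi^*(w)=-\tfrac12\{w+\log(1-w)\}.
\]
The first function is the Kullback--Leibler divergence of $\mathcal N(0,1+y)$ from $\mathcal N(0,1)$. For $s,t>0$ define
\begin{equation}\label{eq:primal}
\Psi_s(t)=\inf\Bigl\{\int_{\R^d}\psi(tu(x))\,dx:\ u\ge0,\ \int u\ge1,\ \int|x|^{2s}u\le1\Bigr\}.
\end{equation}
The function $u$ describes how an alternative spreads its energy over frequencies, and $t$ is rescaled time. The infimum reduces to a maximization in two variables.

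\begin{lemma}\label{lem:psi}
Let $J_s(\lambda)=\int_{\R^d}\psi^*(\lambda(1-|x|^{2s})_+)\,dx$. Then
\begin{equation}\label{eq:dual}
\Psi_s(t)=\sup_{0<\lambda<1,\ R>1}\bigl\{\tfrac12t\lambda(1-R^{-2s})-R^dJ_s(\lambda)\bigr\}>0 .
\end{equation}
The ratio $\Psi_s(t)/t$ is nondecreasing and $\Psi_s(t)/t^2$ is nonincreasing. Uniformly in $s\in[s_1,s_2]$, $\Psi_s(t)\sim t/2$ as $t\to\infty$ and $\Psi_s(t)\sim c_st^2$ as $t\to0$, where
\[
c_s=\frac{2s+d}{2(4s+d)\,\mathrm{vol}_d}\Bigl(\frac d{4s+d}\Bigr)^{d/(2s)}
\]
and $\mathrm{vol}_d$ is the volume of the unit ball.
\end{lemma}

In particular, $\Psi_s$ is a continuous increasing bijection of $(0,\infty)$. For small $\rho$, put
\begin{equation}\label{eq:nstar}
\begin{gathered}
\Omega=(L/\rho)^{1/s},\qquad \Lambda=\log(1/\alpha)+\kappa\log\log(1/\rho),\\
n^*(s,\rho,\alpha)=\nu\,\frac{\Omega^d}{\rho^2}\,\Psi_s^{-1}\Bigl(\frac{M\Lambda}{\Omega^d}\Bigr).
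\end{gathered}
\end{equation}
Our main result states that $n^*$ is the minimax stopping time.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass} holds. In each of Examples~\ref{ex:gof}--\ref{ex:ind}, as $\rho_0\to0$ and uniformly in $\alpha\in(0,1)$,
\[
\inf_\tau\ \sup_{s\in[s_1,s_2]}\ \sup_{0<\rho\le\rho_0}\ \sup_{P\in\cP(s,\rho)}
\frac{\E_P(\tau)}{n^*(s,\rho,\alpha)}=1-\alpha+o(1),
\]
where the infimum is over all level-$\alpha$ tests.
\end{theorem}

The factor $1-\alpha$, which has a counterpart in Farrell (1964), arises because a test may reject at time zero with probability close to $\alpha$. Theorems~\ref{thm:upper} and~\ref{thm:lower} below describe the stopping time without this device.

\begin{remark}[Two regimes]
By Lemma~\ref{lem:psi},
\begin{equation}\label{eq:order}
n^*\asymp\rho^{-2}\{\Lambda+(\Lambda\Omega^d)^{1/2}\}.
\end{equation}
More precisely,
\[
n^*\sim
\begin{cases}
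\nu\,(M\Lambda/c_s)^{1/2}L^{d/(2s)}\rho^{-2-d/(2s)},&\Lambda/\Omega^d\to0,\\[2pt]
2\nu M\rho^{-2}\log(1/\alpha),&\Lambda/\Omega^d\to\infty .
\end{cases}
\]
The second line is the classical benchmark with $\mathrm{KL}=\rho^2/(2\nu M)$. It applies only when $\log(1/\alpha)$ is much larger than the effective dimension $\Omega^d$. At any fixed level the first line applies. The stopping time then exceeds $\mathrm{KL}^{-1}\log\log\mathrm{KL}^{-1}$ by a polynomial factor, and not knowing $s$ multiplies it by $\sqrt2$.
\end{remark}

\subsection{Construction of the test and finite-sample validity}\label{sec:test}

We divide the data into consecutive blocks of $b$ observations. Each block gives a signed measure $D$ on $\R^d$ and a quadratic form $V$. Write $D(f)=\int f\,dD$.

In Example~\ref{ex:gof}, $b=1$, $D=\delta_X-p_0\,dx$, and $V(f)$ is the variance of $f$ under $p_0$. In Example~\ref{ex:two}, $b=1$, $D=\delta_Y-\delta_Z$ and $V(f)=D(f)^2$. In Example~\ref{ex:ind}, $b\ge2$,
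\[
D=\frac1b\sum_{l=1}^b\delta_{(Y_l,Z_l)}-\frac1{b(b-1)}\sum_{l\ne l'}\delta_{(Y_l,Z_{l'})},
\]
and $V(f)$ is the average of $D(f)^2$ over the $b!$ permutations of $Z_1,\ldots,Z_b$. A bet on a bounded function $f$ multiplies the current wealth by
\begin{equation}\label{eq:payoff}
\exp\{D(f)-Q(f)\},\qquad Q(f)=D(f)^2/6+V(f)/3 .
\end{equation}

A strategy has a block size $b$, a cycle length $m$, a scale $\gamma>0$ and a frequency weight
\[
w(\omega)=\lambda(1-|\omega/F|^{2\sigma})_+,\qquad 0<\lambda<1,\quad F,\sigma>0 .
\]
It starts with wealth one and plays cycles of $m$ blocks. At the end of each cycle it keeps its wealth and discards the data. If $D_1,\ldots,D_m$ come from one cycle, then in block $i$ it bets on
\begin{equation}\label{eq:bet}
f_i=\gamma^{-1}K_i*(D_1+\cdots+D_{i-1}),\qquad \widehat K_i=\frac{w}{m(1-w)+(i-1)w}.
\end{equation}
The leading part of the log-wealth gained in a cycle is
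\[
\sum_iD_i(f_i)=\gamma^{-1}\sum_{l<i}\iint K_i(x-y)\,D_l(dx)\,D_i(dy).
\]
This is a weighted $U$-statistic that is degenerate under $H_0$. In Example~\ref{ex:two} it is a weighted maximum mean discrepancy statistic. The term $\sum_iQ_i(f_i)$ acts as a data-dependent boundary.

We use a countable family of strategies $\theta=(\sigma,\gamma,b,j,r_1,r_2,r_3)$. Here $\sigma$ and $\gamma$ are positive rationals, $j\ge1$ and $r_1,r_2,r_3\ge0$ are integers, and
\[
F=(1+1/j)^{r_1},\qquad m=\lceil(1+1/j)^{r_2}\rceil,\qquad \lambda^2F^d=(1+1/j)^{r_3}.
\]
Choices with $\lambda\ge1$ are discarded. Let $\pi_0$ be a strictly positive probability mass function for $(\sigma,\gamma,b,j)$. Let $\varpi$ be the probability mass function on $\mathbb Z$ proportional to $\{(|r|+2)\log^2(|r|+2)\}^{-1}$, and put
\[
\pi_\theta=\pi_0(\sigma,\gamma,b,j)\,\varpi(r_1)\varpi(r_2)\varpi(r_3).
\]
When $s$ is known, replace $\varpi(r_2)$ by $\varpi(r_2-\lfloor(2s+d/2)r_1\rfloor)$. Let $W_n^\theta$ be the wealth of $\theta$ after the blocks completed by time $n$. \textit{Minimax-AVT} is the test
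\[
\tau_\alpha=\inf\{n:\ \pi_\theta W_n^\theta\ge1/\alpha\text{ for some }\theta\}.
\]
The wealth processes do not depend on $\alpha$, $\rho$, $L$ or $M$. When $\kappa=2$, they do not depend on $s_1$ or $s_2$ either.

\begin{theorem}\label{thm:upper}
For every $\alpha\in(0,1)$, $\tau_\alpha$ is a level-$\alpha$ test. Under Assumption~\ref{ass},
\[
\limsup_{\rho\to0}\ \sup_{0<\alpha<1}\ \sup_{s\in[s_1,s_2]}\ \sup_{P\in\cP(s,\rho)}
\frac{\E_P(\tau_\alpha)}{n^*(s,\rho,\alpha)}\le1 .
\]
\end{theorem}

\subsection{A lower bound for all sequential tests}

\begin{theorem}\label{thm:lower}
Suppose Assumption~\ref{ass} holds, and let $\delta\in(0,1)$. There are a null distribution $P_0$, uniform on a cube, and $\rho_\delta>0$ with the following property. Let $\rho_0\le\rho_\delta$ and $\alpha\in(0,1)$, and let $\tau$ be any randomized stopping time with $\pr_{P_0}(\tau<\infty)\le\alpha$. Then for some $s\in[s_1,s_2]$, $\rho\le\rho_0$ and $P\in\cP(s,\rho)$,
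\[
\pr_P\{\tau>(1-\delta)\,n^*(s,\rho,\alpha)\}\ge1-\alpha-\delta .
\]
\end{theorem}

The theorem requires validity only under $P_0$. It therefore applies to asymptotically calibrated procedures, including Boot-AVT and its multiple-kernel version, with $\alpha$ equal to their actual size under $P_0$. By Theorem~\ref{thm:upper}, distribution-free validity in finite samples costs nothing to first order in the minimax sense.

\section{Extension to change detection}\label{sec:change}

Suppose the observations are independent, with a null distribution before an unknown time $k$ and a distribution $P\in\cP(s,\rho)$ from time $k$ onward. An alarm time $T$ has run length $\Gamma$ if its expectation is at least $\Gamma$ under every null distribution when no change occurs. Following Lorden (1971), its delay is
\[
\mathcal D(T)=\sup\ \operatorname{ess\,sup}\ \E\{(T-k+1)_+\mid X_1,\ldots,X_{k-1}\},
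\]
where the supremum is over $k$ and both distributions. Let $\tau^{(k)}$ be $\tau_{1/\Gamma}$ applied to $X_k,X_{k+1},\ldots$, and put $T_\Gamma=\inf_k(k-1+\tau^{(k)})$.

\begin{theorem}\label{thm:change}
Suppose Assumption~\ref{ass} holds and $s\in[s_1,s_2]$. Let $\rho\to0$ and $\log\Gamma/\log(1/\rho)\to\infty$. Then $T_\Gamma$ has run length $\Gamma$, and
\[
\mathcal D(T_\Gamma)\sim\inf_T\mathcal D(T)\sim\nu\,\frac{\Omega^d}{\rho^2}\,\Psi_s^{-1}\Bigl(\frac{M\log\Gamma}{\Omega^d}\Bigr),
\]
where the infimum is over all alarm times with run length $\Gamma$.
\end{theorem}

Thus the delay grows as $(\log\Gamma)^{1/2}$ until $\log\Gamma$ reaches the effective dimension. Lorden's linear growth in $\log\Gamma$ takes over only beyond that point.

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} gives a benchmark for sequential nonparametric tests at all significance levels. It is attained by degenerate $U$-statistics with band-limited kernels and self-normalized boundaries, without a bootstrap or a delayed start. The results are first-order limits, and the iterated logarithms become dominant slowly. We have not studied truncations of the family of strategies or their numerical performance. Two open problems are the constant for independence testing when $s\le d/2$, and the constant at a given null density rather than at the least favorable one.

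\appendix
\section{Proofs}

Below, $C$ and $c$ are positive constants that do not depend on $\rho$, $\alpha$, $P$ or $s\in[s_1,s_2]$.

\subsection{Proof of Lemma~\ref{lem:psi}}

We have $\psi(y)\ge wy/2-\psi^*(w)$, with equality at $y=w/(1-w)$. Taking $y=tu(x)$ and $w=\lambda(1-|x/R|^{2s})_+$ shows that $\Psi_s(t)$ is at least the supremum in \eqref{eq:dual}. That supremum is positive, as one sees with $R=2$ and small $\lambda$.

For the reverse inequality, replace the constraints in \eqref{eq:primal} by $\int u\ge A$ and $\int|x|^{2s}u\le B$. The resulting value is finite and convex in $(A,B)\in(0,\infty)^2$. It has a subgradient $(t/2)(\lambda,-\mu)$ at $(1,1)$, with $\lambda,\mu\ge0$. Hence, for bounded, compactly supported $u\ge0$ with $\int u>0$,
\[
\Psi_s(t)\le\tfrac12t(\lambda-\mu)+\int\bigl\{\psi(tu)-\tfrac12t(\lambda-\mu|x|^{2s})u\bigr\}dx .
\]
Minimize pointwise, setting $\psi^*=\infty$ on $[1,\infty)$. This gives
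\[
0<\Psi_s(t)\le\tfrac12t(\lambda-\mu)-\int\psi^*\bigl((\lambda-\mu|x|^{2s})_+\bigr)dx ,
\]
which forces $0<\mu<\lambda\le1$. Put $R^{2s}=\lambda/\mu$, and approach $\lambda$ from below if $\lambda=1$. This proves \eqref{eq:dual}.

The monotonicity statements are inherited from $\psi(y)/y$ and $\psi(y)/y^2$. The two limits are obtained in the proof of the next lemma.

\begin{lemma}\label{lem:approx}
Let $s_0>0$, $t_0\in[0,\infty]$ and $\eps>0$. There are $R>1$, a rational $\sigma>s_0$, a number $\lambda_0>0$, and a continuous $u\ge0$ whose compact support avoids the coordinate hyperplanes, such that $\int u>1$, $\int|x|^{2s_0}u<1$, and the following holds. Put $\lambda=\lambda_0t$ if $t_0=0$, and $\lambda=\lambda_0<1$ otherwise. For all $(s,t)$ near $(s_0,t_0)$,
\[
H:=\tfrac12t\lambda(1-R^{-2s})-R^dJ_\sigma(\lambda)\ \le\ \Psi_s(t)\ \le\ \int\psi(tu)\ \le\ (1+\eps)H .
\]
\end{lemma}

\begin{proof}
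The first two inequalities hold for $s$ near $s_0$, because $J_\sigma\ge J_s$ and $u$ is feasible. For the third, we first take $\sigma=s=s_0$ and match the limits of the two sides.

If $0<t_0<\infty$, use \eqref{eq:dual}. If $t_0=\infty$, divide by $t$. The limits are $\int u/2$ and $\lambda_0(1-R^{-2s})/2$, and both can be made arbitrarily close to $1/2$. If $t_0=0$, divide by $t^2$. The limits are
\[
\tfrac14\int u^2\qquad\text{and}\qquad \tfrac12\lambda_0(1-R^{-2s})-\tfrac14\lambda_0^2R^d\int(1-|x|^{2s})_+^2 .
\]
Take $R^{2s}=1+4s/d$, let $u$ be the probability density proportional to $(1-|x/R|^{2s})_+$, and maximize over $\lambda_0$. Then $\int|x|^{2s}u=1$, and both expressions equal $c_s$.

It remains to perturb these choices. Replacing $u(x)$ by $a^{d+s}u(ax)$, with $a>1$ close to one, makes both constraints strict. We then approximate $u$ by a function of the required form in $L^1((1+|x|^{2s})dx)$, and also in $L^2$ if $t_0=0$. Finally we increase $\sigma$ slightly. The limits change by arbitrarily small amounts, and the normalized expressions converge to them as $(s,t)\to(s_0,t_0)$.
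\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Validity.}
For real $x$, $e^{x-x^2/6}\le1+x+x^2/3$ (Delyon, 2009). Indeed, the logarithm of the right side minus that of the left vanishes at zero and has derivative $x^3/(9+9x+3x^2)$.

Let $\mathcal G$ be trivial in Example~\ref{ex:gof}. In Example~\ref{ex:two}, let it be generated by the unordered pair. In Example~\ref{ex:ind}, let it be generated by $Y_1,\ldots,Y_b$ and the unordered $Z_l$. Under $H_0$, $\E\{D(f)\mid\mathcal G\}=0$ and $\E\{D(f)^2\mid\mathcal G\}=V(f)$. The payoff \eqref{eq:payoff} therefore has conditional mean at most $\{1+V(f)/3\}e^{-V(f)/3}\le1$.

Each $f_i$ is bounded and depends only on earlier blocks. So each wealth process is a nonnegative supermartingale along its own blocks. By Ville's inequality and a union bound, the rejection probability is at most $\sum_\theta\alpha\pi_\theta\le\alpha$.

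\paragraph{Moments of one block.}
Let $P\in\cP(s,\rho)$, and let $D^+$ be $D$ with its minus sign changed to a plus. This measure has mass two, and $\E D^+\le2M\,dx$. The same holds after permuting the $Z_l$ in Example~\ref{ex:ind}. Jensen's inequality gives
\begin{equation}\label{eq:mom}
\E D(f)=\langle f,g\rangle,\quad \E D(f)^2\vee\E V(f)\le4M\|f\|_2^2,\quad \E Q(f)^2\le C\|f\|_4^4 .
\end{equation}
Call $\zeta>0$ \emph{admissible} if, for all $\omega$ and $f$,
\[
\E|\widehat D(\omega)-\widehat g(\omega)|^2\le\zeta,\qquad 2\E Q(f)\le\zeta M\|f\|_2^2 .
\]
The value $\zeta=4$ is always admissible. In Examples~\ref{ex:gof} and~\ref{ex:two}, the first expectation is at most $\nu$ and $\E D(f)^2\le\nu M\|f\|_2^2+\langle f,g\rangle^2$. Hence $\zeta=\nu+\|g\|_2^2$ is admissible.

In Example~\ref{ex:ind}, first let the block have density $p_\otimes^{\otimes b}$. Centering $f$ in each of its two arguments leaves $D(f)$ unchanged and makes the terms $f(Y_l,Z_{l'})$ orthogonal. Therefore
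\[
\E V(f)=\E|D(f)|^2\le(b-1)^{-1}\int|f|^2p_\otimes ,
\]
and the bound on $\E|D(f)|^2$ also holds for complex $f$. The true density of the block differs from $p_\otimes^{\otimes b}$ by at most $bM^{b-1}\|g\|_\infty$ on the unit cube. Moreover $Q(f)\le C\sum_{l,l'}f(Y_l,Z_{l'})^2$ and $|\widehat D|\le2$. So $\zeta=(b-1)^{-1}+C_b\|g\|_\infty$ is admissible. For every $r>0$,
\[
\|g\|_\infty\le\textstyle\int|\widehat g|\le C\|g\|_2r^{d/2}+CLr^{d/2-s},
\]
so $\|g\|_2\to0$ implies $\|g\|_\infty\to0$.

We conclude that, for each $\eps>0$, there are constants $b$ and $\zeta$ such that
\begin{equation}\label{eq:zeta}
b\zeta\le(1+\eps)\nu\quad\text{and $\zeta$ is admissible whenever $\|g\|_2$ is small enough.}
\end{equation}

\paragraph{Growth over one cycle.}

\begin{lemma}\label{lem:growth}
Let $\zeta$ be admissible, $\gamma\ge\zeta M$ and $\lambda\le\bar\lambda<1$. Let $\Xi$ be the log-wealth gained in one cycle. Put
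\[
G=m\int w|\widehat g|^2,\quad N=\int w^2,\quad B=\frac1m\int w,\quad
\mu=\frac1\gamma\Bigl\{\frac G2-\zeta\int\psi^*(w)\Bigr\}.
\]
If $B\le1$, then, with $C$ depending only on $M,\gamma,\zeta,\bar\lambda$,
\[
\E(\mu-\Xi)_+\le C\bigl\{(G+N)^{1/2}+(G+N)(B^{1/2}+m^{-1})\bigr\}.
\]
\end{lemma}

\begin{proof}
Write $h_i=\gamma f_i=\bar h_i+z_i$, where $\bar h_i=(i-1)K_i*g$ and $z_i=\sum_{l<i}K_i*(D_l-g)$. Put $A_i=\langle h_i,g\rangle-\|h_i\|_2^2/2$. By admissibility, the conditional mean of $D_i(f_i)-Q_i(f_i)$ given the earlier blocks is at least $A_i/\gamma$. Thus
\[
\Xi\ge\gamma^{-1}\sum_iA_i+S,
\]
where $S$ is a sum of martingale differences. We bound $\sum_i\E A_i$, $\E S^2$ and $\Var(\sum_iA_i)$ in turn.

Let $v=w/\{m(1-w)\}$, so that $\widehat K_i=v/\{1+(i-1)v\}$. Plancherel's identity gives, with $y=i-1$,
\[
\E A_i\ge\frac12\int\{1-(1+yv)^{-2}\}|\widehat g|^2-\frac\zeta2\int\frac{yv^2}{(1+yv)^2}.
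\]
At each frequency,
\[
\int_0^m\{1-(1+yv)^{-2}\}\,dy=mw,\qquad\int_0^m\frac{yv^2}{(1+yv)^2}\,dy=2\psi^*(w).
\]
The two integrands have derivatives in $y$ bounded by $2v$ and $v^2$. Comparing sums with integrals gives $\sum_i\E A_i\ge\gamma\mu-C(G+N)/m$.

Next, $\widehat K_i\le Cw/m$ and $(i-1)\widehat K_i\le w$. Hence
\[
\|K_i\|_2^2\le CN/m^2,\quad\|K_i\|_\infty\le CB,\quad\|\bar h_i\|_2^2\le G/m,\quad\|\bar h_i\|_\infty^2\le BG,\quad N/m\le B .
\]
The variable $\xi(x)=K_i*(D-g)(x)$ satisfies $\E\xi(x)^2\le C\|K_i\|_2^2$, $\int\E\xi^2\le C\|K_i\|_2^2$ and $|\xi|\le CB$. Since $\E z_i(x)^4\le3\{m\E\xi(x)^2\}^2+m\E\xi(x)^4$, we obtain
\[
\E\|z_i\|_2^2\le CN/m,\qquad\E\|z_i\|_4^4\le C(N^2/m^2+B^2N/m)\le CN/m .
\]
By \eqref{eq:mom},
\[
\E S^2\le C\sum_i\E(\|h_i\|_2^2+\|h_i\|_4^4)\le C(G+N+BG^2).
\]

Finally, $A_i$ equals a constant plus $\langle z_i,g-\bar h_i\rangle-\|z_i\|_2^2/2$. By \eqref{eq:mom}, the linear term has variance at most $Cm\|K_i*(g-\bar h_i)\|_2^2\le CG/m^2$. Expand $\|z_i\|_2^2$ as a double sum over blocks. Its diagonal terms are independent and bounded by $C\|K_i\|_2^2$, so their sum has variance at most $CN^2/m^3\le CN/m^2$. Its off-diagonal terms for distinct unordered pairs are orthogonal. Centering reduces their second moments, so each is at most
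\[
4\iint(K_i*K_i)^2(x-y)\,\E D^+(dx)\,\E D^+(dy)\le C\|K_i*K_i\|_2^2\le CN/m^4 .
\]
Thus $\Var(A_i)\le C(G+N)/m^2$, and $\Var(\sum_iA_i)\le C(G+N)$ by Minkowski's inequality. The three bounds prove the lemma.
\end{proof}

\paragraph{Choice of a strategy.}
Take any sequence $(\rho,\alpha,s,P)$ with $\rho\to0$ and $P\in\cP(s,\rho)$. Put $t=\Psi_s^{-1}(M\Lambda/\Omega^d)$. Passing to a subsequence, assume that $s\to s_0$, $t\to t_0\in[0,\infty]$, and $\|g\|_2$ converges. Suppose first that $\|g\|_2\to0$.

Fix $\eps>0$. Take $b,\zeta$ from \eqref{eq:zeta}, a rational $\gamma\in[\zeta M,(1+\eps)\zeta M]$, and $R,\sigma,\lambda$ from Lemma~\ref{lem:approx}. Ignoring the grid for the moment, set
\[
F=R\Omega,\qquad m=(1+\eps)^4\zeta t\Omega^d/\rho^2 .
\]
Eventually $\sigma\ge s$, so $w(\omega)\ge\lambda(1-|\omega/F|^{2s})$. It follows that $\int w|\widehat g|^2\ge\lambda\rho^2(1-R^{-2s})$. Also $\int\psi^*(w)=F^dJ_\sigma(\lambda)$. Hence
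\[
\mu\ge(1+\eps)^4\gamma^{-1}\zeta\,\Omega^dH\ge(1+\eps)^2\Omega^d\Psi_s(t)/M=(1+\eps)^2\Lambda .
\]
Both terms of $H$ are $O(\Psi_s(t))$. Furthermore $\lambda^2F^d\to\infty$, and both $\lambda^2F^d$ and $N$ are $O(\Lambda)$. We can therefore round $F$ and $m$ up and $\lambda$ down to the grid, with a large fixed $j$, so that
\[
\mu\ge(1+\eps)\Lambda,\qquad bm\le(1+\eps)^6n^* .
\]
For this strategy $m\to\infty$, $B\le C\lambda\rho^2/t\le C\rho^2$, and $G+N\le C\mu$. Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:conc}
\E(\mu-\Xi)_+=o(\mu).
\end{equation}

The parameters $(\sigma,\gamma,b,j)$ are fixed along the sequence. The others satisfy $r_1\le C\log(1/\rho)$, $r_2\le C\log(\Lambda/\rho)$ and $r_3\le C\log\Lambda$. By \eqref{eq:order}, also $r_2-(2s+d/2)r_1=O(\log\Lambda)$. With either choice of weights, it follows that
\[
x:=\log\{1/(\alpha\pi_\theta)\}\le\log(1/\alpha)+\kappa\log\log(1/\rho)+o(\Lambda)\le\mu/(1+\eps/2).
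\]

The gains in successive cycles are i.i.d.\ copies of $\Xi$. By \eqref{eq:conc}, $\E\min(\Xi,\mu)\ge\mu/2$ eventually. Wald's identity for the truncated gains shows that a deficit $y>0$ is made up in at most $2(y+\mu)/\mu$ cycles on average. Conditioning on the first cycle, the expected number of cycles needed to reach $x$ is at most
\[
1+2\E(\mu-\Xi)_+/\mu+2\pr(\Xi<x)=1+o(1),
\]
by \eqref{eq:conc} and Markov's inequality. Thus $\E_P(\tau_\alpha)\le\{1+o(1)\}(1+\eps)^6n^*$, and $\eps$ is arbitrary.

If $\|g\|_2$ has a positive limit, then eventually $P\in\cP(s,\sqrt\rho)$. Repeat the argument with $\sqrt\rho$ in place of $\rho$, with $\zeta=4$ and $b\le2$. This gives $\E_P(\tau_\alpha)\le Cn^*(s,\sqrt\rho,\alpha)$, which is $o(n^*(s,\rho,\alpha))$ by \eqref{eq:order}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{lemma}\label{lem:lr}
Let $\varphi_k$ be finitely many bounded, mean-zero, orthonormal functions in $L^2(U)$, where $U$ is a probability measure. Put $f_\beta=\sum_k\beta_k\varphi_k$, and let the $\beta_k\sim\mathcal N(0,v_k)$ be independent. For $0<\eta\le1/2$, let $\bar\beta$ be the Euclidean projection of $\beta$ on the convex set $\{\beta:\|f_\beta\|_\infty\le\eta\}$.

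Given $\beta$, let $X_1,\ldots,X_n$ be independent with $U$-densities $1+\varsigma_if_{\bar\beta}$, where the $\varsigma_i$ are fixed signs. Let $\cL$ be their marginal density with respect to $U^n$. Put $I=\sum_k\psi(nv_k)$ and $\Delta=n\E|\beta-\bar\beta|^2$. Then, under the marginal law and with an absolute constant $C$,
\[
\E\log\cL\le\frac{(\sqrt I+\sqrt\Delta)^2}{(1-\eta)^2},\qquad
\Var(\log\cL)\le C\bigl(1+n\max_kv_k\bigr)(I+\Delta).
\]
\end{lemma}

\begin{proof}
The projection is $1$-Lipschitz, so one observation has Fisher information at most $(1-\eta)^{-1}$ for each $\beta_k$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of the prior information plus the mean Fisher information. For the $\sigma$-field $\mathcal F$ generated by any $i$ observations, it gives
\[
\E\{\beta_k-\E(\beta_k\mid\mathcal F)\}^2\ge\{v_k^{-1}+i/(1-\eta)\}^{-1}.
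\]
Subtracting from $v_k$ and summing over $k$,
\begin{equation}\label{eq:vt}
\E|\E(\beta\mid\mathcal F)|^2\le\frac1{1-\eta}\sum_k\frac{iv_k^2}{1+iv_k}.
\end{equation}

Let $b_i=\E(\bar\beta\mid X_1,\ldots,X_i)$. The predictive density of $X_{i+1}$ is $1+\varsigma_{i+1}f_{b_i}$, and $\|f_{b_i}\|_\infty\le\eta$. Its divergence from $U$ is at most $|b_i|^2/\{2(1-\eta)\}$. Also $\sum_{i<n}iv^2/(1+iv)\le2\psi(nv)$. The chain rule, \eqref{eq:vt} and Minkowski's inequality give the bound on the mean.

Now let $b^{(i)}$ be the posterior mean of $\bar\beta$ given all observations except $X_i$. Put $\ell_i=\log(1+\varsigma_if_{b^{(i)}})$. Then $\log\cL-\ell_i(X_i)$ does not depend on $X_i$. By \eqref{eq:vt} and the inequality $y^2/(1+y)\le4\psi(y)$,
\[
\E\|\ell_i\|_{L^2(U)}^2\le4\E|b^{(i)}|^2\le C(I+\Delta)/n .
\]
The Efron--Stein inequality gives $\E\Var(\log\cL\mid\beta)\le\sum_i\E\ell_i(X_i)^2\le C(I+\Delta)$.

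The conditional mean $\E(\log\cL\mid\beta)$ is a polynomial in $\bar\beta$. Since $\int\varphi_k\,dU=0$, its derivative with respect to $\bar\beta_k$ is
\[
\sum_i\varsigma_i\,\E\Bigl(\int\varphi_k\ell_i\,dU\Bigm|\beta\Bigr).
\]
By Bessel's inequality, the gradient has mean square at most $Cn(I+\Delta)$. The Gaussian Poincar\'e inequality and the Lipschitz property of the projection bound the variance of the conditional mean by $Cn\max_kv_k\,(I+\Delta)$.
\end{proof}

\paragraph{The null distribution and a basis.}
Choose $\eps>0$ so small that $M_0=M/(1+\eps)>1$ and $(1+\eps)^{d+2}(1-\delta)<1-\delta/2$. Put $a_0=M_0^{-1/d}$ and $a=a_0/(1+\eps)$. Let $U$ be uniform on $[0,a_0]^d$, and let $P_0=U^\nu$. In Example~\ref{ex:gof}, take $p_0$ to be the density of $U$. Then $P_0$ is a null distribution in all three examples.

Fix $a_1\in(a,a_0)$ and $\chi\in C_c^\infty(0,a_1)$ with $\sum_{l\in\mathbb Z}\chi(x+la)^2=1$. The functions
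\[
e_k(x)=a^{-1/2}\chi(x)\{\cos(2\pi kx/a)+\sin(2\pi kx/a)\},\qquad k\in\mathbb Z,
\]
are orthonormal in $L^2(\R)$. Their integrals $m_k$ decay faster than any power of $|k|$. We remove these integrals by a rotation.

Let $e\in C_c^\infty(a_1,a_0)$ be nonnegative with unit norm, and let $e'=\sum_km_ke_k$. On the closed span of $e$ and the $e_k$, integration is the inner product with $z=(\int e)e+e'$. Rotate the plane spanned by $e$ and $e'$ so that $e$ goes to $z/\|z\|_2$, and fix its orthogonal complement. The images of the $e_k$ are orthonormal and have integral zero. They have the form $e_k-m_kz_0$ for one function $z_0\in C_c^\infty(0,a_0)$.

Let $\phi_k$, $k\in\mathbb Z^d$, be the tensor products of these images. They are orthonormal and uniformly bounded, and each integrates to zero in every coordinate. Put $\varphi_k=\phi_k/\sqrt{M_0}$.

\paragraph{The priors.}
Consider pairs $(s,\rho)$ with $\rho\to0$ and with $(s,t)$ in the neighborhood given by Lemma~\ref{lem:approx}, where $t=\Psi_s^{-1}(M\Lambda/\Omega^d)$. All estimates in this step are uniform over such pairs, after shrinking the neighborhood so that $\int|x|^{2s}u$ is bounded away from one. Apply Lemma~\ref{lem:lr} with $\eta=\sqrt\rho$ and
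\[
v_k=\frac{\rho^2}{\nu^2M_0(a\Omega)^d}\,u\Bigl(\frac k{a\Omega}\Bigr),
\]
keeping only the indices with $v_k>0$. In Examples~\ref{ex:gof} and~\ref{ex:ind}, the observations have $U$-density $1+f_{\bar\beta}$. In Example~\ref{ex:two}, $Y$ and $Z$ have $U$-densities $1+f_{\bar\beta}$ and $1-f_{\bar\beta}$. In all cases $g=\nu\sqrt{M_0}\sum_k\bar\beta_k\phi_k$, and the densities are eventually at most $M$. Let $\Pi$ be the resulting mixture law of the data.

The Gaussian field $f_\beta$ has variance at most $C\rho^2$, and its gradient has variance at most $C\rho^2\Omega^2$. Dudley's bound and Gaussian concentration give $\pr(\bar\beta\ne\beta)\le Ce^{-c/\rho}$.

Up to a remainder that is negligible in every Sobolev norm, $\widehat\phi_k$ is a bounded linear combination of $2^d$ translates of a fixed Schwartz function. These are centered at points of modulus $|k|/a\asymp\Omega$. Thus $\|(|\omega|^s-|k/a|^s)\widehat\phi_k\|_2=O(\Omega^{s-1})$. By independence of the $\beta_k$,
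\[
\E\Bigl\|\sum_k\beta_k(|\omega|^s-|k/a|^s)\widehat\phi_k\Bigr\|_2^2=O(\rho^2\Omega^{2s-2})=o(1).
\]
Chebyshev's inequality for $\sum\beta_k^2$ and $\sum|k/a|^{2s}\beta_k^2$ now gives, in probability,
\[
\|g\|_2^2/\rho^2\to\int u>1,\qquad L^{-2}\int|\omega|^{2s}|\widehat g|^2-\int|x|^{2s}u\to0 .
\]
So the prior gives probability $1-o(1)$ to $\cP(s,\rho)$.

Let $n\le n^*$, and let $\cL_n$ be the likelihood ratio of $\Pi$ to $P_0$ at time $n$. It involves $\nu n$ points of $\R^d$, and
\[
\nu nv_k=(n/n^*)(1+\eps)^d\,t\,u(k/(a\Omega)).
\]
The functions $x\mapsto\psi(tu(x))(1+t)/t^2$, $t>0$, are equicontinuous, and their integrals are bounded below. Hence Riemann sums converge with relative error $o(1)$, uniformly in $t$. We also have $\psi(ry)\le\max(r,r^2)\psi(y)$ and $a^d=(1+\eps)^{1-d}/M$. Lemma~\ref{lem:approx} therefore yields
\begin{equation}\label{eq:I}
I\le\{1+o(1)\}(1+\eps)^{d+2}(n/n^*)\Lambda .
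\end{equation}
By \eqref{eq:order}, $\Delta\le Cn^*\rho^2e^{-c/\rho}\le C\Lambda\Omega^{d/2}e^{-c/\rho}=o(\Lambda)$. Also $n\max_kv_k\le Ct=o(\Lambda)$. Lemma~\ref{lem:lr} and Chebyshev's inequality give
\begin{equation}\label{eq:tail}
\Pi\{\log\cL_n>(1-\delta/3)\Lambda\}\to0\qquad\text{for }n\le(1-\delta)n^* .
\end{equation}

Suppose that the theorem fails along a sequence $(\rho_0,\alpha,\tau)$ with $\rho_0\to0$. Write $\ell=\log(1/\rho_0)$ and $\Lambda_0=\log(1/\alpha)+\kappa\log\ell$. After passing to a subsequence, one of the following two cases holds throughout.

\paragraph{Case 1: $\log(1/\alpha)\ge(1-\delta/4)\Lambda_0$.}
Take $s=s_1$, $\rho=\rho_0$ and $n=\lfloor(1-\delta)n^*\rfloor$, and pass to a subsequence on which $t$ converges in $[0,\infty]$. By \eqref{eq:tail},
\begin{equation}\label{eq:case1}
\Pi(\tau\le n)\le e^{(1-\delta/3)\Lambda}\,\pr_{P_0}(\tau\le n)+o(1)\to0 .
\end{equation}
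Some $P\in\cP(s,\rho)$ therefore has $\pr_P(\tau>n)\to1$, a contradiction.

\paragraph{Case 2: $\log(1/\alpha)<(1-\delta/4)\Lambda_0$.}
Now $\Lambda_0\asymp\log\ell$. We first select a time window that receives little type I error. Let
\[
N=\lfloor\ell/\log\ell\rfloor,\qquad n_0=\lceil\rho_0^{-3-d/(2s_1)}\rceil,\qquad n_l=n_0\lceil\ell\rceil^l\quad(1\le l\le N).
\]
The events $\{n_{l-1}<\tau\le n_l\}$ are disjoint. One of them, say $A$, has $P_0$-probability at most $\alpha/N$. Write $n=n_l$ and $n'=n_{l-1}$ for its endpoints. Note that $\log n\asymp\ell$.

We next place many alternatives at this horizon. Apply Lemma~\ref{lem:approx} at $(s_1,0)$. If $\kappa=2$, take $N$ equally spaced values $s^{(i)}$ in a sufficiently short fixed interval $[s_1,s_1+\xi]$. If $\kappa=1$, take the single value $s_1$. There are $N^{\kappa-1}$ values in either case.

By continuity and \eqref{eq:order}, there are $\rho^{(i)}\le\rho_0$ with $(1-\delta)n^*(s^{(i)},\rho^{(i)},\alpha)=n$. They satisfy $\log(1/\rho^{(i)})\asymp\ell$. Consequently $\Lambda^{(i)}=\Lambda_0+O(1)$, $t^{(i)}\to0$, and
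\[
\log\Omega^{(i)}=\frac{\log n}{2s^{(i)}+d/2}+O(\log\log\ell).
\]
Distinct values of $\log\Omega^{(i)}$ differ by at least $c\log\ell$. The corresponding priors $\Pi_i$ therefore use disjoint sets of indices $k$. By orthogonality, their likelihood ratios at time $n$ satisfy
\[
\E_{\Pi_i}\cL^{(i')}=\E\bigl(1+\langle f_{\bar\beta},f_{\bar\beta'}\rangle_{L^2(U)}\bigr)^{\nu n}=1\qquad(i\ne i'),
\]
where $\bar\beta$ and $\bar\beta'$ are independent draws from the two priors.

Let $\bar\Pi$ and $\bar\cL$ be the averages over $i$, and put
\[
y=N^{1-\kappa}\max_ie^{(1-\delta/3)\Lambda^{(i)}}+\sqrt\ell .
\]
Under $\Pi_i$, apply \eqref{eq:tail} to the $i$th term of $\bar\cL$ and Markov's inequality to the sum of the others. This gives $\bar\Pi(\bar\cL>y)\to0$. Hence
\[
\bar\Pi(A)\le\alpha y/N+o(1)\le C(\log\ell)^2e^{-\delta\Lambda_0/3}+\sqrt\ell/N+o(1)\to0 .
\]

At time $n'$, \eqref{eq:I} gives $I\le C\Lambda_0/\ell\to0$, and $\Delta\to0$ because $\Lambda_0\asymp\log\ell$. Lemma~\ref{lem:lr} and Pinsker's inequality show that $\bar\Pi(\tau\le n')\le\alpha+o(1)$. Therefore $\bar\Pi(\tau>n)\ge1-\alpha-o(1)$. Some $i$ and some $P\in\cP(s^{(i)},\rho^{(i)})$ then satisfy $\pr_P(\tau>n)\ge1-\alpha-o(1)$, again a contradiction. \qed

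\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:change}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lower} bounds the minimax ratio below by $(1-\delta)(1-\alpha-\delta)$ for small $\rho_0$. For the upper bound, reject at time zero with probability $\alpha(1-\delta)$, and otherwise use $\tau_{\alpha\delta}$. This test has level $\alpha$. By Lemma~\ref{lem:psi},
\[
n^*(s,\rho,\alpha\delta)\le\{1+\log(1/\delta)/\Lambda\}\,n^*(s,\rho,\alpha).
\]
Theorem~\ref{thm:upper} bounds its ratio by $1-\alpha+\delta+o(1)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Put $n^*=n^*(s,\rho,1/\Gamma)$. Since $\Lambda\sim\log\Gamma$, this is asymptotic to the expression in the theorem. Lorden (1971, Theorem 2) shows that restarting a level-$\alpha$ test at every time, and stopping at the first rejection, gives run length at least $1/\alpha$. Moreover $T_\Gamma\le k-1+\tau^{(k)}$, and $\tau^{(k)}$ is independent of the observations before time $k$. Theorem~\ref{thm:upper} gives $\mathcal D(T_\Gamma)\le\{1+o(1)\}n^*$.

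For the lower bound, let $T$ have run length $\Gamma$, take $P_0$ from Theorem~\ref{thm:lower}, and put $n=\lfloor(1-\delta)n^*\rfloor$. By \eqref{eq:order}, $\log n=o(\log\Gamma)$. As in Lai (1998), some $k$ satisfies $\pr_{P_0}(T\ge k)>0$ and
\[
\pr_{P_0}(T<k+n\mid T\ge k)\le n/\Gamma ;
\]
otherwise, summing over successive windows of length $n$ would give $\E_{P_0}T<\Gamma$. Given $T\ge k$, the earlier observations serve only as independent randomization for the data from time $k$ onward. Since $n/\Gamma=e^{-\{1-o(1)\}\Lambda}$, the argument of \eqref{eq:case1} applies. It gives some $P\in\cP(s,\rho)$ under which the conditional probability of an alarm within $n$ steps tends to zero. Thus $\mathcal D(T)\ge\{1-o(1)\}n$, and $\delta$ is arbitrary.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Agrawal, S. and Ramdas, A. (2025). On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv preprint.
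\item Albert, M., Laurent, B., Marrel, A. and Meynaoui, A. (2022). Adaptive test of independence based on HSIC measures. \emph{Ann. Statist.} 50, 858--879.
\item Cai, L., Hu, Q. and Li, W. (2026). Asymptotic anytime-valid inference for U-statistics. arXiv:2605.14692.
\item Coifman, R. R. and Meyer, Y. (1991). Remarques sur l'analyse de Fourier \`a fen\^etre. \emph{C. R. Acad. Sci. Paris} 312, 259--261.
\item Darling, D. A. and Robbins, H. (1968). Some nonparametric sequential tests with power one. \emph{Proc. Natl. Acad. Sci. USA} 61, 804--809.
\item Delyon, B. (2009). Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14, 752--779.
\item Duncan, T. E. (1970). On the calculation of mutual information. \emph{SIAM J. Appl. Math.} 19, 215--220.
\item Ermakov, M. S. (1990). Minimax detection of a signal in a Gaussian white noise. \emph{Theory Probab. Appl.} 35, 667--679.
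\item Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35, 36--72.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.
\item Gr\"unwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. \emph{J. R. Stat. Soc. B} 86, 1091--1128.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} 44, 2917--2929.
\item Li, T. and Yuan, M. (2024). On the optimality of Gaussian kernel based nonparametric tests against smooth alternatives. \emph{J. Mach. Learn. Res.} 25.
\item Li, W., Cai, L. and Hu, Q. (2026). Martingalized U-statistics-based sequential inference: a blessing of degeneracy. arXiv:2611.00753.
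\item Liu, J., Feng, L., Peng, L. and Wang, Z. (2026). Boot-AVT: Asymptotically anytime-valid testing with degenerate U-statistics via bootstrap. arXiv:2610.28931.
\item Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} 42, 1897--1908.
\item Oufkir, A., Fawzi, O., Flammarion, N. and Garivier, A. (2021). Sequential algorithms for testing closeness of distributions. \emph{Adv. Neural Inf. Process. Syst.} 34.
\item Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} 16, 120--133.
\item Podkopaev, A., Bl\"obaum, P., Kasiviswanathan, S. and Ramdas, A. (2023). Sequential kernelized independence testing. \emph{Proc. 40th Int. Conf. Mach. Learn.}
\item Ramdas, A. (2026). Log-optimal two-sample testing by betting. arXiv:2611.19062.
\item Robbins, H. and Siegmund, D. (1974). The expected sample size of some tests of power one. \emph{Ann. Statist.} 2, 415--436.
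\item Schrab, A., Kim, I., Albert, M., Laurent, B., Guedj, B. and Gretton, A. (2023). MMD aggregated two-sample test. \emph{J. Mach. Learn. Res.} 24.
\item Shekhar, S. (2025). Optimal anytime-valid tests for composite nulls. arXiv:2512.20039.
\item Shekhar, S. and Ramdas, A. (2024). Nonparametric two-sample testing by betting. \emph{IEEE Trans. Inform. Theory} 70, 1178--1203.
\item Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24, 2477--2498.
\end{list}

\end{document}
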